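\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bdeg}{bdeg}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Birational boundedness and alpha-invariants]{Birational boundedness of varieties of Fano type with alpha-invariants of real divisors bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

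\begin{abstract}
Let $(X,\Delta)$ be a $d$-dimensional $\epsilon$-lc pair with $X$ of Fano type and $K_X+\Delta$ pseudo-effective. We prove that if the alpha-invariant of $K_X+\Delta$ is at least $\theta$, then $X$ is birational to a variety of degree at most $C(d,\epsilon)(1+\theta^{-1})^d$. Nothing is assumed about volumes or about the coefficients of $\Delta$. We deduce that varieties of Fano type of fixed dimension carrying a nef and big real divisor $H$ with $\alpha(H)^dH^d$ bounded below are birationally bounded. No relation between $H$ and the canonical divisor is required.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are projective and defined over $\bC$.

Boundedness theorems for varieties of Fano type usually start from a polarization that is either integral or anti-log canonical. The basic example is Birkar's solution of the Borisov--Alexeev--Borisov conjecture.

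\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.2]{Bir21}}]\label{bab}
Let $d$ be a positive integer and $\epsilon>0$. The $d$-dimensional varieties $X$ of Fano type which admit an $\epsilon$-lc pair $(X,\Delta)$ with $K_X+\Delta\sim_\bR0$ form a bounded family.
\end{thm}

Jiang \cite{Jia20} showed that for klt Fano varieties the bound on the singularities can be replaced by a lower bound for $\alpha(X)^d(-K_X)^d$. W.~Chen \cite{Che18} extended this to pairs with hyperstandard coefficients and lowered the exponent of $\alpha$; see also \cite{LLX20}. Chen asked how far such boundedness extends to varieties of Fano type and to more general settings. One step of his proof already works for an arbitrary polarization.

\begin{thm}[{\cite[Theorem 3.1]{Che18}}]\label{chen}
Let $(X,B)$ be a klt pair of dimension $d$, and $H$ a nef $\bQ$-Cartier $\bQ$-divisor with $\lct((X,B),|H|_\bQ)>\theta$ and $H^d>\theta$, where $\theta>0$. Then $|K_X+\lceil B+mH\rceil|$ defines a birational map for some $m=m(d,\theta)$.
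\end{thm}

This does not bound $X$, since rounding up may increase the volume without control. Birkar's theorems on polarized varieties \cite{Bir23a} avoid the difficulty through integrality assumptions or lower bounds on coefficients. We show that on a variety of Fano type, the alpha-invariant alone produces an \emph{integral} divisor of bounded volume that defines a birational map.

Let $\bdeg(X)$ be the least degree of a subvariety of a projective space which is birational to $X$. In a fixed dimension, a set of varieties is birationally bounded exactly when $\bdeg$ is bounded on it. Our first main theorem is the following.

\begin{thm}\label{main1}
Let $d$ be a positive integer and $\epsilon>0$. There is a number $C=C(d,\epsilon)$ with the following property. Let $\theta>0$ and let $(X,\Delta)$ be a pair, with real coefficients, such that
\begin{enumerate}
\item $X$ is of Fano type and $\dim X=d$,
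\item $(X,\Delta)$ is $\epsilon$-lc,
\item $K_X+\Delta$ is pseudo-effective,
\item $\lct((X,\Delta),|K_X+\Delta|_\bR)\geq\theta$.
\end{enumerate}
Then there is an integral Weil divisor $G$ on $X$ such that $|G|$ defines a birational map, $|G-\Delta|_\bR\neq\emptyset$, and
\[
\bdeg(X)\leq\vol(G)\leq C(1+\theta^{-1})^d.
\]
\end{thm}

The divisor $K_X+\Delta$ need not be nef or big. When $K_X+\Delta\sim_\bR0$, condition (4) is empty and we get the birational form of Theorem \ref{bab}, which is one of the inputs of the proof. Birkar's theorem on Fano type fibrations \cite{Bir24} treats the case where $K_X+\Delta$ is pulled back from a bounded class on a bounded base. In Theorem \ref{main1} no bounded base is given.

The second main theorem concerns the invariant $\lct((X,B),|H|_\bR)^dH^d$. It does not change when $H$ is rescaled, and it is at most $d^d$ by \cite[Theorem 6.7.1]{Kol97}.

\begin{thm}\label{main2}
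Let $d$ be a positive integer. There is a number $C=C(d)$ with the following property. Let $(X,B)$ be a klt pair with $X$ of Fano type of dimension $d$, and let $H$ be any nef and big $\bR$-Cartier divisor on $X$. Put
\[
\alpha=\lct((X,B),|H|_\bR),\qquad\theta=\alpha^dH^d.
\]
Then
\begin{enumerate}
\item $\bdeg(X)\leq C\theta^{-d}$;
\item for every real $m\geq C\theta^{-2}$ there is $D\in|m\alpha H|_\bR$ such that $|\lfloor D\rfloor|$ defines a birational map.
\end{enumerate}
\end{thm}

Thus the birational part of the theorems of Jiang and Chen holds for every real polarization of a variety of Fano type. Part (2) is a version of Theorem \ref{chen} that rounds down and does not involve $K_X$.

The choice $H=-(K_X+B)$ gives a polynomial estimate in the original setting, where boundedness itself is known. The last assertion below uses the inequality $\alpha(X)\geq\frac1{d+1}$ of \cite{FO18}.

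\begin{cor}
Every $d$-dimensional klt weak Fano pair $(X,B)$, with arbitrary real coefficients, satisfies
\[
\alpha(X,B)^d\,(-(K_X+B))^d\leq C(d)\,\bdeg(X)^{-1/d}.
\]
In particular, a K-semistable klt Fano variety of dimension $d$ and anti-canonical volume $V$ is birational to a variety of degree at most $C'(d)V^{-d}$.
\end{cor}

\begin{remark}
The bound for $\vol(G)$ in Theorem \ref{main1} has optimal order in $\theta$: take $X=\bP^d$ and $\Delta$ general of degree $d+1+\theta^{-1}$.

The conclusion can only be birational. Let $X_n$ be the blow-up of $\bP^2$ at $n$ collinear points, with exceptional curves $E_i$. It is of Fano type. If $\Delta$ is half the pullback of a general sextic, then $(X_n,\Delta)$ is $\frac12$-lc and $K_{X_n}+\Delta\sim_\bQ\sum E_i$. So (4) holds with $\theta=1$, while the Picard numbers are unbounded.

Neither (2) nor (4) can be omitted, because klt Fano threefolds are birationally unbounded \cite{Lin03}. For (2), use a klt boundary $\Delta\sim_\bQ-K_X$. For (4), use a general and sufficiently ample boundary on a terminal model.
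\end{remark}

\begin{remark}
Theorem \ref{main2} fails for general klt varieties. Let $X$ be a K3 surface whose Picard group is generated by an ample class $H$. A point of multiplicity $m$ on an irreducible curve $C$ satisfies $m(m-1)\leq C^2+2$, so $m\leq2\sqrt{C^2}$. Hence $\lct(X,|H|_\bR)^2H^2\geq\frac14$, although these surfaces are birationally unbounded.

We do not settle whether ``of Fano type'' can be weakened to ``rationally connected'' in Theorem \ref{main1}. For $K_X+\Delta\sim_\bR0$ this is proved in \cite{Bir23b}.
\end{remark}

We prove Theorem \ref{main1} by induction along Mori fiber spaces and the canonical bundle formula, a strategy taken from \cite{BDCS24,Bir23b,Bir24}. Let $t$ be the least number for which $K_X+t\Delta$ is pseudo-effective. A bounded complement turns condition (4) into a lower bound for $t$. On the base of the Mori fiber space attached to $t$, condition (4) holds again with $\theta/(2t)$ in place of $\theta$. This gain compensates for the factor $1/t$ that is lost on returning to $X$, and it gives the optimal exponent. The argument uses only a birational linear system on the base, so the base itself never has to be bounded.

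\section{Preliminaries}

We follow the terminology of \cite{KM98} and \cite{Laz04}.

\subsection{Pairs and alpha-invariants}
The log discrepancy of a prime divisor $E$ over $X$ with respect to a sub-pair $(X,\Delta)$ is $a(E,X,\Delta)$. A pair is \emph{$\epsilon$-lc} if all these numbers are at least $\epsilon$.

For an $\bR$-divisor $D$, let $|D|_\bR$ be the set of effective $\bR$-divisors that are $\bR$-linearly equivalent to $D$. We write
\[
D\preceq D'\quad\text{if}\quad|D'-D|_\bR\neq\emptyset.
\]
For a klt pair $(X,\Delta)$ and an $\bR$-Cartier divisor $L\succeq0$, the \emph{alpha-invariant} $\lct((X,\Delta),|L|_\bR)$ is the infimum of the log canonical thresholds of the members of $|L|_\bR$. It is $+\infty$ if $L\sim_\bR0$. It is at least $\theta$ if and only if
\begin{equation}\label{alpha}
\theta\ord_ED\leq a(E,X,\Delta)
\end{equation}
for all prime divisors $E$ over $X$ and all effective $\bR$-Cartier divisors $D\preceq L$. For a klt weak Fano pair, $\alpha(X,B)$ is the alpha-invariant of $-(K_X+B)$.

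\begin{lem}[{\cite[Lemma 3.1]{Jia20}, \cite[Section 2]{Che18}}]\label{curves}
Let $X$ be klt of dimension $d\geq2$, and $H$ a nef and big $\bQ$-Cartier $\bQ$-divisor. A general member $C$ of a covering family of curves satisfies
\[
H\cdot C\geq\frac{\lct(X,|H|_\bR)^{d-1}}{d(d-1)^{d-1}}\,H^d.
\]
\end{lem}

\subsection{Varieties of Fano type}
A variety $X$ is \emph{of Fano type} if $(X,B)$ is klt weak Fano for some $B$. This property is preserved by small $\bQ$-factorializations, by birational contractions, and by passing to the image of a contraction \cite[Lemma 2.8]{PS09}.

Suppose that $X$ is $\bQ$-factorial and of Fano type. Then $-K_X$ is big, and $X$ is a Mori dream space \cite[Corollary 1.3.2]{BCHM10}. In particular, its pseudo-effective and nef cones are rational polyhedral, pseudo-effective divisors are $\succeq0$, nef divisors are semiample, and every divisor has a terminating MMP.

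If $\pi\colon X\to Z$ is a Mori fiber space, then $Z$ is $\bQ$-factorial. Moreover, every prime divisor of $X$ maps onto $Z$ or onto a divisor. Hence $\pi^*$ takes integral Weil divisors to integral Weil divisors.

\begin{thm}[{\cite[Theorem 1.7]{Bir19}}]\label{compl}
There is $N=N(d)$ such that $|-NK_X|\neq\emptyset$ for every $\bQ$-factorial variety $X$ of Fano type of dimension $d$.
\end{thm}

Here the cited theorem is applied to a minimal model of $-K_X$, and the complement is pulled back crepantly to $X$.

\begin{thm}[{\cite[Theorems 1.1 and 1.8]{Bir21}}]\label{fibers}
There are a positive integer $r$ and a rational number $c\in(0,1)$, depending only on $d$ and $\epsilon$, with the following property. Let $(F,\Gamma_F)$ be an $\epsilon$-lc pair of dimension at most $d$, with $\Gamma_F\sim_\bQ-K_F$ ample. Then $-rK_F$ is very ample, and $(F,\Gamma_F+cD)$ is klt for every $D\in|-K_F|_\bR$.
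\end{thm}

In particular, such a divisor $D$ has multiplicity at most $d/c$ at every smooth point of $F$.

\subsection{The canonical bundle formula}\label{cbf}
Let $\pi\colon X\to Z$ be a contraction with $\dim Z>0$. Let $\Theta\geq0$ be a $\bQ$-divisor such that $K_X+\Theta\sim_\bQ\pi^*A$ and $(X,\Theta)$ is klt over the generic point of $Z$. For a prime divisor $P$ over $Z$, put
\[
a_\Theta(P)=\inf_E\frac{a(E,X,\Theta)}{e(E)},
\]
where $E$ runs through the prime divisors over $X$ with $\ord_E|_{\bC(Z)}=e(E)\ord_P$ for some $e(E)>0$. If $P$ is a divisor on $Z$, then $a_\Theta(P)\leq1$.

By \cite[Theorem 0.2]{Amb04}, on each birational model $\beta\colon Z_1\to Z$ we have
\begin{equation}\label{cbfeq}
\beta^*A\sim_\bQ K_{Z_1}+B_{Z_1}+M_{Z_1},\qquad B_{Z_1}=\sum_{P\subset Z_1}(1-a_\Theta(P))P,
\end{equation}
where the divisors $M_{Z_1}$ are the traces of a b-nef b-divisor. In particular, $M_{Z_1}$ is pseudo-effective if $Z_1$ is $\bQ$-factorial. If $(X,\Theta)$ is klt, then on a high enough model $M_{Z_1}$ is the pullback of a nef and big $\bQ$-divisor under a contraction \cite[Theorem 3.3]{Amb05}.

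\begin{thm}[{\cite[Theorem 1.1]{Bir23b}}]\label{base}
There is $\delta=\delta(d,\epsilon)>0$ such that if $(X,\Theta)$ as above is $\epsilon$-lc, $\dim X\leq d$, and $-K_X$ is big over $Z$, then $a_\Theta(P)\geq\delta$ for all $P$.
\end{thm}

\subsection{Multiplicities at general points}
\begin{definition}
Let $D\succeq0$ be an $\bR$-divisor on a normal variety $X$. We let $\mu(D)$ be the infimum of the numbers $\mu$ for which there is a non-empty smooth open set $U\subset X$ such that
\[
\mult_xD'\leq\mu\quad\text{for all }x\in U\text{ and }D'\in|D|_\bR.
\]
\end{definition}

The function $\mu$ is homogeneous of degree one, and monotone with respect to $\preceq$. Counting jets at a point of $U$ gives
\begin{equation}\label{volmu}
\vol(D)\leq\mu(D)^{\dim X}.
\end{equation}
If $D$ is a $\bQ$-divisor, it is enough to test effective divisors $D'\sim_\bQ D$, because every member of $|D|_\bR$ is a convex combination of these.

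We will use the following standard form of Demailly's criterion.

\begin{lem}\label{sesh}
Let $V$ be smooth of dimension $d$, and $L$ a nef $\bQ$-divisor. Suppose that $L\cdot C\geq(2d+1)\mult_xC$ for all $x$ in a non-empty open set and all curves $C$ through $x$. If $N\succeq L$ is an integral divisor, then $|K_V+N|$ defines a birational map.
\end{lem}

\begin{proof}
The divisor $L$ is big. So we can write $N\sim_\bQ\frac{2d}{2d+1}L+A+D$ with $A$ ample and $D\geq0$. Let $\sigma$ be the blow-up of two points $x,y$ of the open set that lie outside $\Supp D$, with exceptional divisors $E_x,E_y$.

The divisors $\frac{2d}{2d+1}\sigma^*L-2dE_x$ and $\frac{2d}{2d+1}\sigma^*L-2dE_y$ are nef. Taking their average, we see that $\sigma^*(N-D)-d(E_x+E_y)$ is nef and big. Nadel vanishing gives
\[
H^1\bigl(\OO(\sigma^*(K_V+N)-E_x-E_y)\otimes\mathcal J(\sigma^*D)\bigr)=0.
\]
The multiplier ideal is trivial near $E_x\cup E_y$. Hence $|K_V+N|$ separates $x$ and $y$.
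\end{proof}

\section{Proofs of Theorems}

We first show that a lower bound for the alpha-invariant descends to the base of a fibration.

\begin{lem}\label{descent}
Let $(X,\Gamma)$ be an $\epsilon$-lc pair of dimension $d$ with rational coefficients. Let $\pi\colon X\to Z$ be a Mori fiber space for $K_X$ with $\dim Z>0$. Suppose that $K_X+\Gamma\sim_\bQ\pi^*A$, that $A\succeq0$, and that
\[
\lct((X,\Gamma),|K_X+\Gamma|_\bR)\geq\eta.
\]
Then there is a $\frac\delta2$-lc pair $(Z,\Delta_Z)$, with $\delta$ as in Theorem \ref{base}, such that
\[
K_Z+\Delta_Z\sim_\bQ A,\qquad\lct((Z,\Delta_Z),|A|_\bR)\geq\eta/2.
\]
\end{lem}

\begin{proof}
Apply Section \ref{cbf} to $\Theta=\Gamma$, on a high resolution $\beta\colon Z_1\to Z$ to which the moduli b-divisor descends. Then $a(P,Z_1,B_{Z_1})=a_\Gamma(P)\geq\delta$ for all $P$.

The divisor $M_{Z_1}$ is the pullback of a nef and big divisor. By Kodaira's lemma it is therefore $\bQ$-linearly equivalent to a semiample divisor plus an arbitrarily small multiple of a fixed effective divisor. By Bertini's theorem we can choose $0\leq M'\sim_\bQ M_{Z_1}$ with $(Z_1,B_{Z_1}+2M')$ sub-lc.

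Put $\Delta_Z=\beta_*(B_{Z_1}+M')\geq0$. By \eqref{cbfeq}, $K_Z+\Delta_Z\sim_\bQ A$ and
\[
a(P,Z,\Delta_Z)=a_\Gamma(P)-\ord_PM'\geq\tfrac12a_\Gamma(P)\geq\tfrac\delta2.
\]
Let $D\in|A|_\bR$. For each $E$ in the definition of $a_\Gamma(P)$ we have
\[
\eta\,e(E)\ord_PD=\eta\ord_E\pi^*D\leq a(E,X,\Gamma).
\]
Hence $\eta\ord_PD\leq a_\Gamma(P)\leq2a(P,Z,\Delta_Z)$.
\end{proof}

Next we lift a birational linear system from the base. The interpolation between two boundaries in part (1) follows the volume estimates of \cite{Jia21} and \cite{BDY26}. The use of the cone theorem in part (2) is a standard way to obtain positivity for relative adjoint divisors.

\begin{prop}\label{lift}
There are numbers $C_0$ and $m_0\in\mathbb N$, depending only on $d$ and $\epsilon$, with the following property. Let $X$ be $\bQ$-factorial of Fano type of dimension $d$, and $\pi\colon X\to Z$ a Mori fiber space. Assume that
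\begin{itemize}
\item $(X,\Gamma)$ is an $\epsilon$-lc pair with rational coefficients,
\item $K_X+\Gamma\sim_\bQ\pi^*A$ with $A\succeq0$,
\item $G_Z\succeq A-K_Z$ is an integral divisor and $|G_Z|$ defines a birational map.
\end{itemize}
If $Z$ is a point, we take $G_Z=0$ and $\mu(G_Z)=0$. Then the integral divisor $R=-K_X+\pi^*G_Z$ satisfies $\Gamma\preceq R$, and
\begin{enumerate}
\item $\mu(R)\leq C_0(1+\mu(G_Z))$;
\item $|K_X+mR|$ defines a birational map for every integer $m\geq m_0$.
\end{enumerate}
\end{prop}

\begin{proof}
The divisors $A$, $-K_Z$ and $-K_X$ are all $\succeq0$. Therefore
\begin{equation}\label{orders}
A\preceq G_Z,\qquad-K_Z\preceq G_Z,\qquad\pi^*G_Z\preceq R,\qquad\Gamma\sim_\bQ-K_X+\pi^*A\preceq R.
\end{equation}
For a general fiber $F$, the pair $(F,\Gamma|_F)$ is $\epsilon$-lc and $\Gamma|_F\sim_\bQ-K_F$ is ample. Let $r$ and $c$ be as in Theorem \ref{fibers}, and put $k=\dim Z$.

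\medskip
\noindent\emph{Proof of (1).} If $k=0$, then $\mu(R)\leq d/c$. Assume $k>0$. Choose a non-empty smooth open set $U\subset Z$ such that
\begin{itemize}
\item $\pi$ is flat over $U$, and Theorem \ref{fibers} applies to all its fibers there;
\item all members of $|G_Z|_\bR$ have multiplicity at most $\mu(G_Z)+1$ at every point of $U$.
\end{itemize}
Let $x$ be a point at which $\pi$ is smooth, with $z=\pi(x)\in U$. Let $F=\pi^{-1}(z)$, and let $0\leq D\sim_\bQ R$.

We first bound the multiplicity $j$ of $D$ at the generic point of $F$. Put
\[
\Theta=(1-c)\Gamma+cD,\qquad A'=(1-c)A+cG_Z.
\]
Then $K_X+\Theta\sim_\bQ\pi^*A'$. By the choice of $c$, the pair $(X,\Theta)$ is klt over the generic point of $Z$. By \eqref{orders}, $A'-K_Z\preceq2G_Z$.

Let $\beta\colon Z_1\to Z$ be the blow-up of $z$, and let $P=\beta^{-1}(z)$. Let $E$ be the divisor over $X$ obtained by blowing up $F$ at its generic point. For $k=1$ these are just $P=z$ and $E=F$. Since $\ord_E$ restricts to $\ord_P$, we have
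\[
a_\Theta(P)\leq a(E,X,\Theta)\leq k-cj.
\]
As $K_{Z_1}=\beta^*K_Z+(k-1)P$, formula \eqref{cbfeq} gives
\[
\beta^*(A'-K_Z)-cjP\sim_\bQ\bigl(k-cj-a_\Theta(P)\bigr)P+\sum_{P'\neq P}(1-a_\Theta(P'))P'+M_{Z_1}.
\]
The right-hand side is pseudo-effective. Since $G_Z$ is big, $3\beta^*G_Z-cjP$ is big. So some member of $|3G_Z|_\bR$ has multiplicity at least $cj$ at $z$, and
\begin{equation}\label{jbound}
j\leq\frac3c\,(\mu(G_Z)+1).
\end{equation}

Now take $n$ sufficiently divisible, so that $nD$ is the divisor of a section $s$ of the line bundle $\OO_X(nR)$. Let $I=\mathfrak m_z\OO_X$, and let $l$ be maximal such that $s$ is a section of $I^l\otimes\OO_X(nR)$. Then $l\leq nj$. By flatness, $s$ has non-zero image in
\[
H^0\bigl(F,I^l/I^{l+1}\otimes\OO_X(nR)\bigr)\cong\operatorname{Sym}^l(\mathfrak m_z/\mathfrak m_z^2)\otimes H^0(F,-nK_F).
\]
A non-zero section of $-nK_F$ vanishes to order at most $nd/c$ at $x$. Choose local coordinates $(u,y)$ at $x$, where $u$ is a coordinate system at $z$. The Taylor series of $s$ then contains a monomial $u^ay^b$ with $|a|=l$ and $|b|\leq nd/c$. Hence $\mult_xD\leq j+d/c$. The set of admissible points $x$ is open and independent of $D$, so (1) follows from \eqref{jbound}.

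\medskip
\noindent\emph{Proof of (2).} Let $Z_0$ be the normalization of the image of $Z$ under $|G_Z|$, and let $H_0$ be the pullback of a hyperplane to $Z_0$. It is ample and base point free. If $k=0$, put $H_0=0$.

Take a log resolution $q_0\colon W\to X$ of $(X,\Gamma)$ such that $W\to Z_0$ is a morphism. Write
\[
K_W+\Xi_0=q_0^*(K_X+(1+c)\Gamma).
\]
Let $\Xi$ be the sum of the terms of $\Xi_0$ that have positive coefficient and dominate $Z_0$. The pair $(X,(1+c)\Gamma)$ is klt over the generic point of $Z$, so $(W,\Xi)$ is klt.

Over a non-empty open subset of $Z_0$, which we identify with an open subset of $Z$, the divisor $\Xi-\Xi_0$ is effective and $q_0$-exceptional. Moreover $K_X+(1+c)\Gamma$ is $\pi$-ample. By \cite[Theorem 1.2]{BCHM10}, the pair $(W,\Xi)$ has a klt log canonical model
\[
g\colon(W',\Xi')\to Z_0,
\]
and $W'$ coincides with $X$ over that open subset.

We claim that $K_{W'}+\Xi'+2d\,g^*H_0$ is nef. By the cone theorem, each $(K_{W'}+\Xi')$-negative extremal ray contains a curve $C$ with $(K_{W'}+\Xi')\cdot C\geq-2d$. This curve is not contracted by $g$, because $K_{W'}+\Xi'$ is $g$-ample. So $g^*H_0\cdot C\geq1$, and the claim follows.

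Put $L=K_{W'}+\Xi'+(2d+1)g^*H_0$. Let $C$ be an irreducible curve through a general point $x\in W'$.
\begin{itemize}
\item If $g(C)$ is a point, then $C$ lies in a general fiber $F$ of $\pi$. Since $-rK_F$ is very ample, $L\cdot C=-cK_F\cdot C\geq\frac cr\mult_xC$.
\item Otherwise, some member of $|H_0|$ passes through $g(x)$ without containing $g(C)$. So $L\cdot C\geq g^*H_0\cdot C\geq\mult_xC$.
\end{itemize}
In both cases
\begin{equation}\label{Lsesh}
L\cdot C\geq\frac cr\mult_xC.
\end{equation}

Let $V$ be a common resolution of $W$ and $W'$, with morphisms $q\colon V\to X$ and $h\colon V\to W'$. The divisor $h^*(K_{W'}+\Xi')$ is at most the pullback of $K_W+\Xi$. No prime divisor of $X$ has image of codimension at least two in $Z$, so $q_*h^*g^*H_0$ is linearly equivalent to the pullback of the moving part of $|G_Z|$. Together with \eqref{orders}, this gives
\[
q_*h^*L\preceq K_X+(1+c)\Gamma+(2d+1)\pi^*G_Z\sim_\bQ c\Gamma+\pi^*A+(2d+1)\pi^*G_Z\preceq(2d+3)R.
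\]
Since $h^*L$ is nef, the negativity lemma yields $h^*L\preceq(2d+3)q^*R$.

Put $m_0=\lceil(2d+1)(2d+3)r/c\rceil$. For $m\geq m_0$ we have
\[
\lceil mq^*R\rceil\succeq\frac{(2d+1)r}{c}\,h^*L.
\]
By \eqref{Lsesh} and Lemma \ref{sesh}, the system $|K_V+\lceil mq^*R\rceil|$ defines a birational map. As $R$ is integral, this divisor pushes forward to $K_X+mR$. This proves (2).
\end{proof}

We can now prove Theorem \ref{main1}. If $|G|$ defines a birational map, then its image has degree at most $\vol(G)$. So by \eqref{volmu} it suffices to prove the following stronger statement.

\begin{thm}\label{main1s}
Let $d$ be a positive integer and $\epsilon>0$. There is $C=C(d,\epsilon)$ with the following property. Let $\theta>0$, and let $(X,\Delta)$ be a $d$-dimensional $\epsilon$-lc pair such that $X$ is of Fano type, $K_X+\Delta$ is pseudo-effective, and
\[
\lct((X,\Delta),|K_X+\Delta|_\bR)\geq\theta.
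\]
Then there is an integral divisor $G\succeq\Delta$ such that $|G|$ defines a birational map and
\[
\mu(G)\leq C(1+\theta^{-1}).
\]
\end{thm}

\begin{proof}
We use induction on $d$. The constants $C_i$ below depend only on $d$ and $\epsilon$.

\medskip
\noindent\emph{Step 1. Reduction to $\bQ$-factorial $X$ and rational $\Delta$.}
We may replace $X$ by a small $\bQ$-factorialization.

The effective divisors $\Delta'$ supported on $\Supp\Delta$ for which $K_X+\Delta'$ is pseudo-effective form a rational polyhedron. Let $\mathcal A$ be the smallest rational affine subspace containing $\Delta$. A rational affine function that vanishes at $\Delta$ vanishes on $\mathcal A$. So the polyhedron contains a neighborhood of $\Delta$ in $\mathcal A$.

Choose a rational $\Delta'\in\mathcal A$ so close to $\Delta$ that both $\Delta'$ and $2\Delta-\Delta'$ lie in the polyhedron, and $(X,2\Delta'-\Delta)$ is an lc pair. Then
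\[
\Delta\leq2\Delta',\qquad0\preceq K_X+\Delta'\preceq2(K_X+\Delta),\qquad a(E,X,\Delta')\geq\tfrac12a(E,X,\Delta)
\]
for all $E$. Hence $(X,\Delta')$ satisfies the hypotheses with $\epsilon/2$ and $\theta/4$. If $G$ works for $\Delta'$, then $2G$ works for $\Delta$. We may therefore assume that $\Delta$ is rational.

\medskip
\noindent\emph{Step 2. The pseudo-effective threshold.}
Let $t$ be the least non-negative number for which $K_X+t\Delta$ is pseudo-effective. Then $t$ is rational, $0<t\leq1$, and $K_X+t\Delta$ is not big.

By Theorem \ref{compl} there is $\Lambda\in|-NK_X|$. It is non-zero because $-K_X$ is big. We have
\[
K_X+\Delta=\frac1t(K_X+t\Delta)+\Bigl(\frac1t-1\Bigr)(-K_X)\succeq\frac1N\Bigl(\frac1t-1\Bigr)\Lambda.
\]
A component of $\Lambda$ has coefficient at least one in $\Lambda$, and log discrepancy at most one with respect to $(X,\Delta)$. Applying \eqref{alpha} to it gives
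\begin{equation}\label{tbound}
\frac1t\leq1+\frac N\theta.
\end{equation}

\medskip
\noindent\emph{Step 3. A Mori fiber space.}
Run a $(K_X+t\Delta)$-MMP. It ends with a model on which this divisor is semiample and defines a contraction onto a variety $S$ with $\dim S<d$.

Next run an MMP for the canonical divisor over $S$. Its steps are crepant for the transform of $(X,t\Delta)$. It ends with a Mori fiber space $\pi\colon X'\to Z$ over $S$, because the anti-canonical divisor is big.

Let $\phi\colon X\dashrightarrow X'$ be the composite map, and put $\Gamma=t\phi_*\Delta$. Then $K_{X'}+\Gamma\sim_\bQ\pi^*A$ with $A$ semiample. On a common resolution, with maps $p$ to $X$ and $q$ to $X'$, we have
\[
p^*(K_X+t\Delta)=q^*(K_{X'}+\Gamma)+\Omega,\qquad\Omega\geq0.
\]
Thus $a(E,X',\Gamma)\geq a(E,X,t\Delta)\geq a(E,X,\Delta)$ for every $E$. In particular, $(X',\Gamma)$ is $\epsilon$-lc.

Let $D'\in|K_{X'}+\Gamma|_\bR$. Then $q^*D'+\Omega=p^*D$ for some $D\in|K_X+t\Delta|_\bR$. Moreover,
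\[
K_X+t\Delta=t(K_X+\Delta)+(1-t)K_X\preceq t(K_X+\Delta).
\]
So \eqref{alpha} gives
\[
\frac\theta t\ord_ED'\leq\frac\theta t\ord_ED\leq a(E,X,\Delta)\leq a(E,X',\Gamma).
\]
In other words,
\begin{equation}\label{gain}
\lct((X',\Gamma),|K_{X'}+\Gamma|_\bR)\geq\theta/t.
\end{equation}

\medskip
\noindent\emph{Step 4. The base.}
If $Z$ is a point, put $G_Z=0$. This is always the case for $d=1$.

Otherwise, $Z$ is of Fano type and $0<\dim Z<d$. By \eqref{gain} and Lemma \ref{descent}, there is a $\frac\delta2$-lc pair $(Z,\Delta_Z)$ with $K_Z+\Delta_Z\sim_\bQ A$, for which $A$ has alpha-invariant at least $\theta/(2t)$. By induction there is an integral divisor $G_Z\succeq\Delta_Z\sim_\bQ A-K_Z$ such that $|G_Z|$ defines a birational map and
\[
\mu(G_Z)\leq C_1(1+t/\theta).
\]

In either case Proposition \ref{lift} applies to $(X',\Gamma)\to Z$. The divisor $R=-K_{X'}+\pi^*G_Z$ satisfies $\Gamma\preceq R$ and
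\begin{equation}\label{Rbound}
\mu(R)\leq C_2(1+t/\theta).
\end{equation}

\medskip
\noindent\emph{Step 5. Conclusion.}
Put $m=m_0+\lceil1/t\rceil+1$ and $G'=K_{X'}+mR$. By Proposition \ref{lift}, $|G'|$ defines a birational map. Also
\[
G'=(m-1)R+\pi^*G_Z\succeq\frac1t\,\Gamma=\phi_*\Delta.
\]
Since $G'\preceq mR$ and $m\leq(m_0+3)/t$, the estimates \eqref{Rbound} and \eqref{tbound} give
\[
\mu(G')\leq(m_0+3)C_2\Bigl(\frac1t+\frac1\theta\Bigr)\leq C_3(1+\theta^{-1}).
\]

Let $\Sigma$ be the sum of the prime divisors contracted by $\phi$. Put $G=\phi_*^{-1}G'+l\Sigma$, where $l$ is a large integer. Then $H^0(X,G)=H^0(X',G')$ and $G\succeq\Delta$. The map $\phi$ extracts no divisors and is an isomorphism on a non-empty open set, and members of $|G|_\bR$ push forward to members of $|G'|_\bR$. Hence $\mu(G)\leq\mu(G')$, whatever the size of $l$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
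The case $d=1$ is clear, so let $d\geq2$. Replacing $H$ by $\alpha H$, we may assume that $\alpha=1$ and $H^d=\theta$. The constants $C_i$ below depend only on $d$.

\medskip
\noindent\emph{Step 1. A terminal model.}
Take a small $\bQ$-factorialization of $X$, and then a $\bQ$-factorial terminalization of that variety \cite[Corollary 1.4.3]{BCHM10}. Call the result $f\colon Y\to X$. The crepant pullback to $Y$ of any pair on $X$ has effective boundary. Hence $Y$ is of Fano type and $\lct(Y,|f^*H|_\bR)\geq1$.

Choose a nef $\bQ$-divisor $H'$ on $Y$ whose class is close to $\frac34f^*H$. Since $H$ is big, we have $\frac12f^*H\preceq H'\preceq f^*H$. Therefore
\[
\lct(Y,|H'|_\bR)\geq1,\qquad(H')^d\geq2^{-d}\theta.
\]
Koll\'ar's inequality $(H')^d\leq d^d$ gives $\theta\leq(2d)^d$. So there is a positive integer $s$ with
\[
(2d)^{d+1}\theta^{-1}\leq s\leq2(2d)^{d+1}\theta^{-1}.
\]
As $H'$ is semiample, there is an effective $\Delta\sim_\bQ sH'$ such that $(Y,2\Delta)$ is lc. Then
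\begin{equation}\label{half}
a(E,Y,\Delta)\geq\tfrac12a(E,Y,0)\geq\tfrac12\quad\text{for all }E.
\end{equation}

\medskip
\noindent\emph{Step 2. The divisor $K_Y+\Delta$ is pseudo-effective.}
Suppose not. Then a $(K_Y+\Delta)$-MMP ends with a Mori fiber space $(Y',\Delta')\to T$, whose general fiber is a klt Fano variety. By \cite{MM86}, $Y'$ is covered by curves $C'$ contained in fibers with $-K_{Y'}\cdot C'\leq2d$. These curves satisfy $\Delta'\cdot C'<2d$.

Let $C$ be the strict transform on $Y$ of a general such curve. Since $\Delta$ is nef, the negativity lemma gives $\Delta\cdot C\leq\Delta'\cdot C'$. Hence
\[
H'\cdot C<\frac{2d}{s}\leq\frac{\theta}{(2d)^d}.
\]
But Lemma \ref{curves} gives $H'\cdot C\geq d^{-d}(H')^d\geq(2d)^{-d}\theta$, a contradiction.

\medskip
\noindent\emph{Step 3. Proof of (1).}
We have $0\preceq K_Y+\Delta\preceq sH'$. By \eqref{half}, the pair $(Y,\Delta)$ is $\frac12$-lc and
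\[
\lct((Y,\Delta),|K_Y+\Delta|_\bR)\geq\frac1{2s}.
\]
Theorem \ref{main1s} gives an integral divisor $G\succeq sH'$ such that $|G|$ defines a birational map and $\mu(G)\leq C_1\theta^{-1}$. By \eqref{volmu},
\[
\bdeg(X)\leq\vol(G)\leq C_1^d\theta^{-d}.
\]

\medskip
\noindent\emph{Step 4. Proof of (2).}
Let $p\colon V\to Y$ be a resolution on which the map given by $|G|$ is a morphism, and let $M$ be the pullback of a general hyperplane. The divisors $M$ and $p^*H'$ are nef, and $p_*(M+sp^*H')\preceq2G$. So
\[
d\,s^{d-1}\,M\cdot(p^*H')^{d-1}\leq(M+sp^*H')^d\leq\vol(2G)\leq(2C_1)^d\theta^{-d}.
\]
Since $s\geq\theta^{-1}$, we get $d\,M\cdot(p^*H')^{d-1}\leq(2C_1)^d\theta^{-1}$.

By Siu's criterion \cite[Theorem 2.2.15]{Laz04}, the divisor $mp^*H'-M$ is big as soon as $m(H')^d>d\,M\cdot(p^*H')^{d-1}$. This holds for all $m\geq C_2\theta^{-2}$. For such $m$ we have $f_*p_*M\preceq mH$, so some $D\in|mH|_\bR$ satisfies $D\geq f_*p_*M$. Then $\lfloor D\rfloor\geq f_*p_*M$, and $|\lfloor D\rfloor|$ defines a birational map.
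\end{proof}

\end{document}
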